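\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Nonlinear Mahler equations in several bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamczewski and Bell proved that a power series satisfying linear Mahler equations in two multiplicatively independent bases is rational. We consider algebraic Mahler equations of arbitrary order and degree, for which modular forms provide further solutions. We show that two independent bases force a convergent solution to be algebraic over the field of meromorphic functions on the unit disc. We also show that a series with integer coefficients of polynomial growth satisfies an algebraic differential equation as soon as, for a positive proportion of the primes $p$, it satisfies an equation in base $p$ of order at most $p^{1/26}$ and degree at most $\exp(p^{1/26})$.
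\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The functional equations that Mahler \cite{Mah} brought into transcendence theory in 1929 are nonlinear. Written for a vector $F=(F_1,\ldots,F_n)$ of power series, they read
\begin{equation}\label{eq: system}
F(x^k)=R(x,F(x))\,,
\end{equation}
where $k\geq 2$ is an integer, called the base, and $R$ is a rational map. The link with finite automata later put linear equations at the centre of the subject. Guided by Cobham's theorem \cite{Cob}, Loxton and van der Poorten conjectured that only rational functions satisfy linear Mahler equations in two multiplicatively independent bases. This was proved by Adamczewski and Bell \cite{AB}, and again by Sch\"afke and Singer \cite{SS}.

The same question makes sense for the most general algebraic equation. We say that $f\in\C[[x]]$ is \emph{$k$-algebraic} if
\begin{equation}\label{eq: alg}
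P\big(x,f(x),f(x^k),\ldots,f(x^{k^r})\big)=0
\end{equation}
for some nonzero polynomial $P$ with complex coefficients. We call $r$ the \emph{order} of the equation and the total degree of $P$ its \emph{degree}. Every coordinate of a solution of \eqref{eq: system} is $k$-algebraic. Which series are both $k$- and $\ell$-algebraic, when $k$ and $\ell$ are multiplicatively independent?

Questions of this type go back to Zannier \cite{Za}, who showed that $f$ is rational if $f(x^k)$ and $f(x^\ell)$ are both polynomials in $f(x)$ over $\C(x)$. Medvedev, Nguyen and Scanlon \cite{MNS} allow an arbitrary equation in base $\ell$, provided that $f(x^k)$ is a non-exceptional polynomial in $f(x)$. Adamczewski, Dreyfus, Hardouin and Wibmer \cite{ADHW} do the same when the equation in base $k$ is linear. In each of these works, one of the two equations is linear or of order one, so that either difference Galois theory or Ritt's theory of polynomial decompositions is available.

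In general the answer cannot be that $f$ is algebraic, since the Fourier expansion of a modular form is $k$-algebraic for every $k$. Modular forms do, however, share two features with algebraic functions. Let $\M$ denote the field of meromorphic functions on the open unit disc, viewed as a subfield of $\C((x))$. We say that $f$ is \emph{finitely valued} if it is algebraic over $\M$, and \emph{differentially algebraic} if it satisfies a nontrivial algebraic differential equation over $\C(x)$. We propose the following nonlinear counterpart of the conjecture of Loxton and van der Poorten.

\begin{conj}\label{conj}
Let $k,\ell\geq2$ be multiplicatively independent integers. A convergent power series that is both $k$- and $\ell$-algebraic is {\rm (a)} finitely valued and {\rm (b)} differentially algebraic.
\end{conj}

Our first result is Part (a), with no restriction on the two equations.

\begin{thm}\label{thm: two}
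Let $k,\ell\geq2$ be multiplicatively independent integers and let $f\in\C[[x]]$ have a positive radius of convergence. If $f$ is both $k$- and $\ell$-algebraic, then $f$ is algebraic over $\M$.
\end{thm}

For Mahler's original equations the conclusion is stronger.

\begin{cor}\label{cor: two}
Let $f$ be a coordinate of a convergent solution of \eqref{eq: system}, where $R$ is any rational map, in any dimension, whose denominators do not vanish identically at $(x,F(x))$. Then either $f$ extends meromorphically to the unit disc, or the series $f(x),f(x^\ell),f(x^{\ell^2}),\ldots$ are algebraically independent over $\C(x)$ for every integer $\ell\geq2$ multiplicatively independent of $k$.
\end{cor}

As an illustration, consider the series $f\in x\Z[[x]]$ defined by
\begin{equation}\label{eq: ex}
f(x)=x+f(x)^2+f(x^2)^3f(x^4)\,.
\end{equation}
Its coefficients are nonnegative, and iterating \eqref{eq: ex} from the zero series gives $f(1/8)\leq1/4$. The inequality $f(x)\geq x+f(x)^2$ shows that the radius of convergence is at most $1/4$ and that $f$ is bounded on its disc of convergence, so $f\notin\M$. As $(f(x),f(x^2))$ solves a system \eqref{eq: system} with $k=2$, the series $f$ is $\ell$-algebraic only when $\ell$ is a power of $2$.

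Our second result concerns Part (b). The \emph{size} of Equation \eqref{eq: alg} is the number $\max(r,\log\deg P)$. We let $\mathcal P_f(H)$ denote the set of primes that divide some integer $k\geq2$ for which $f$ satisfies an equation in base $k$ of size at most $H$. A series $\sum a_nx^n$ has \emph{polynomial growth} if $a_n=O(n^\kappa)$ for some $\kappa$.

\begin{thm}\label{thm: many}
Let $f\in\Z[[x]]$ have polynomial growth. If $f$ is not differentially algebraic, there is a constant $C$ such that, for all $H\geq 2$,
$$
\sum_{p\in\mathcal P_f(H)}\log p\ \leq\ CH^{25}\,.
$$
\end{thm}

\begin{cor}\label{cor: many}
Let $f\in\Z[[x]]$ have polynomial growth. Suppose that, for every $p$ in a set of positive upper density in the primes, $f$ satisfies an equation in base $p$ of order at most $p^{1/26}$ and degree at most $\exp(p^{1/26})$. Then $f$ is differentially algebraic.
\end{cor}

These statements call for some comments.

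\begin{itemize}
\item[$\bullet$] Both parts of Conjecture \ref{conj} fail with a single base. The series \eqref{eq: ex} is not finitely valued, by Lemma \ref{lem: single}. An irrational solution of a linear Mahler equation is never differentially algebraic \cite{ADH}.

\medskip

\item[$\bullet$] Corollary \ref{cor: many} says that, for integer series of polynomial growth, the existence of modular equations implies that of a differential equation, even if their degrees are far larger than in the classical case. No transformation law is assumed, and no compatibility between the equations.

\medskip

\item[$\bullet$] We do not prove Part (b) of Conjecture \ref{conj}. Theorem \ref{thm: many} requires integer coefficients of polynomial growth, many primes instead of two bases, and a bound on the sizes. Nor do we classify the solutions. No attempt was made to optimize the exponent $25$.

\medskip

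\item[$\bullet$] The main ingredient of Theorem \ref{thm: many} is a multiplicity estimate for a $k$-algebraic series and its first $m$ derivatives (Theorem \ref{thm: mult}). In the estimates of Nishioka \cite{Ni} and Nesterenko \cite{Ne}, the number of functions is fixed. Here we need a bound whose logarithm is polynomial in $m$.
\end{itemize}

In Section \ref{sec: modular} we compare our results with Cobham's theorem, and in Section \ref{sec: sketch} we describe the proofs. Section \ref{sec: prelim} normalizes the equations. Theorem \ref{thm: two} is proved in Section \ref{sec: two}, and Theorem \ref{thm: many} in Sections \ref{sec: modp}--\ref{sec: many}.

\section{Connection with modular forms and Cobham's theorem}\label{sec: modular}

The generating series of a $k$-automatic set of integers satisfies a linear equation in base $k$. Cobham's theorem says that a set which is automatic in two independent bases is eventually periodic. Once nonlinear equations are allowed, this conclusion is lost, as the set of squares shows.

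Put $S(x)=\sum_{n\geq1}x^{n^2}$. With $x=e^{2\pi i\tau}$, the series $g=(1+2S)^4$ is a modular form of weight $2$ for $\Gamma_0(4)$. Hence $g(x)$, $g(x^k)$ and $g(x^{k^2})$ are forms of weight $2$ for $\Gamma_0(4k^2)$, a group of index $I\leq16k^4$. The monomials of degree $n$ in these three forms number $(n+1)(n+2)/2$, and by the valence formula they lie in a space of dimension at most $1+nI/6$. For $n=I$ they are linearly dependent. Thus $S$ satisfies, in every base $k$, an equation of order $2$ and degree at most $64k^4$.

The series $S$ is transcendental, and it satisfies the hypotheses of Theorem \ref{thm: two} and Corollary \ref{cor: many}. It is holomorphic in the unit disc and, as Jacobi found, it satisfies a differential equation of order three. So the conclusion of neither result can be replaced by algebraicity, even for series with coefficients $0$ and $1$. Note that the arithmetic hypotheses of Theorem \ref{thm: many} hold for the generating series of any set of nonnegative integers.

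\section{Sketch of proof of Theorems \ref{thm: two} and \ref{thm: many}}\label{sec: sketch}

Throughout, $\vartheta=x\,d/dx$, and $\sigma_\lambda$ denotes the substitution $x\mapsto x^\lambda$.

For Theorem \ref{thm: two}, we let $\sigma_k$ and $\sigma_\ell$ act on an algebraically closed field of finite transcendence degree containing $f$. Willis's theory of tidy subgroups supplies a finitely generated subfield $K$ whose translates over an $n\times n$ box are generated by the four translates at the corners. Degrees then grow with the perimeter of the box and not with its area. As for $\Z^2$-actions of entropy zero, it follows that $K$ is determined by its translates over a half-plane, here the $\sigma_\lambda K$ with $\lambda>1$. This yields the analytic continuation. Tidy subgroups were related to difference fields with one automorphism by Chatzidakis and Hrushovski \cite{CH}.

The proof of Theorem \ref{thm: many} goes through reduction modulo primes, as does that of \cite{AB}. It has three steps.

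\medskip

\noindent{\bf Step 1.} Let $p$ divide $k$ and let $\zeta$ be a primitive $p$-th root of unity. An equation in base $k$ makes the series $f(\zeta^ix)$ algebraically dependent. Modulo $p$, their divided differences become the derivatives $\vartheta^if$. Hence $f\bmod p$ satisfies a differential equation of controlled size.

\medskip

\noindent{\bf Step 2.} Using one fixed Mahler equation, we bound the order of vanishing at $0$ of a polynomial in $f,\vartheta f,\ldots,\vartheta^mf$. If a variety has high contact with the arc defined by these series, the equation produces a second variety with higher contact. We cut one of them by a hypersurface containing the other. To keep the degree of this hypersurface small, we work with a variety that minimizes a suitably weighted degree.

\medskip

\noindent{\bf Step 3.} Consider the squarefree monomials in $f,\ldots,\vartheta^mf$. By Step 2, their matrix of coefficients has a nonzero maximal minor of moderate size. By Step 1, this minor is highly divisible by every prime in $\mathcal P_f(H)$. Such a comparison of archimedean and $p$-adic sizes is the principle behind the algebraicity criteria of the Chudnovskys \cite{CC} and Bost \cite{Bo}.

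\section{Preliminary reductions for algebraic Mahler equations}\label{sec: prelim}

In this section, $f\in\C[[x]]$ is $k$-algebraic and $y_i=f(x^{k^i})$.

\begin{lem}\label{lem: auto}
There is an integer $r\geq0$ such that all the $y_i$ are algebraic over $\C(x,y_0,\ldots,y_{r-1})$. If $f$ is not constant, there are $d\geq1$ and $P\in\C[Y_0,\ldots,Y_d]$ such that $P$ vanishes at $(y_0,\ldots,y_d)$, while $\partial P/\partial Y_0$ and $\partial P/\partial Y_d$ do not.
\end{lem}

\begin{proof}
Take $r$ minimal such that $x,y_0,\ldots,y_r$ are algebraically dependent. Then $y_r$ is algebraic over $\C(x,y_0,\ldots,y_{r-1})$, and the first assertion follows on applying powers of $\sigma_k$.

In particular, there is a least $d$ such that $y_0,\ldots,y_d$ are algebraically dependent over $\C$, and $d\geq1$ if $f$ is not constant. Let $P$ be a nonzero relation of least total degree. The series $y_0,\ldots,y_{d-1}$ are algebraically independent, and so are their images $y_1,\ldots,y_d$ under $\sigma_k$. Hence $P$ involves both $Y_d$ and $Y_0$. The two partial derivatives are nonzero polynomials of smaller degree, so they are not relations.
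\end{proof}

The next lemma uses the same splitting of exponents as \cite[Lemma 4.1]{AB}.

\begin{lem}\label{lem: lead}
Suppose that $f$ satisfies an equation in base $k$ of degree at most $\Delta$, and choose such an equation \eqref{eq: alg}, with $P\in\C[x,Y_0,\ldots,Y_r]$, of minimal order. Then $P$ involves $Y_0$, and its leading coefficient with respect to $Y_0$ does not vanish at $(x,y_1,\ldots,y_r)$.
\end{lem}

\begin{proof}
It suffices to show that no nonzero $A\in\C[x,Y_1,\ldots,Y_r]$ of degree at most $\Delta$ vanishes at $(x,y_1,\ldots,y_r)$. This is clear if $r=0$. Otherwise write $A=\sum_{0\leq b<k}x^bA_b(x^k,Y_1,\ldots,Y_r)$. After substitution, the $b$-th term involves only exponents congruent to $b$ modulo $k$. So if $A$ vanishes, then $A_b(x,y_0,\ldots,y_{r-1})=0$ for all $b$, which contradicts the minimality of $r$.
\end{proof}

\section{Tidy subgroups and proof of Theorem \ref{thm: two}}\label{sec: two}

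\subsection{Two commuting automorphisms of a field}

We use the following result. It combines the existence of tidy subgroups \cite{W94} with Theorem 3.4 and Lemma 2.6(ii) of \cite{W04}.

\begin{thm}[Willis]\label{thm: willis}
Let $\alpha_1$ and $\alpha_2$ be commuting automorphisms of a totally disconnected locally compact group. Then there is a compact open subgroup $U$ such that
$$
\alpha^a(U)\cap\alpha^c(U)\subseteq\alpha^b(U)
$$
for $\alpha\in\{\alpha_1,\alpha_2\}$ and all integers $a\leq b\leq c$.
\end{thm}

\begin{prop}\label{prop: half}
Let $L$ be an algebraically closed field of finite transcendence degree over $\C$, and let $\sigma,\tau$ be commuting automorphisms of $L$ over $\C$. Let $k,\ell\geq2$ be multiplicatively independent. Then there is a subfield $K$, finitely generated over $\C$, such that $L/K$ is algebraic and $K$ is contained in the compositum of the fields $\sigma^i\tau^jK$ with $(i,j)\in\Z^2$ and $k^i\ell^j>1$.
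\end{prop}

\begin{proof}
Call a subfield $K$ \emph{admissible} if it is finitely generated over $\C$ and $L/K$ is algebraic. The group ${\rm Aut}(L/\C)$ is totally disconnected and locally compact, and the groups $\Gal(L/K)$ with $K$ admissible form a basis of compact open neighbourhoods of the identity \cite[\S6.3]{Sh}.

Every compact open subgroup $U$ is of this form. Indeed, $U$ has an open normal subgroup contained in one of these Galois groups, and this subgroup equals $\Gal(L/K_1)$ for some admissible $K_1$. The field $K_1$ is stable under $U$, which acts on it through a finite group. By Artin's theorem, the fixed field $K$ is admissible and $U=\Gal(L/K)$.

Apply Theorem \ref{thm: willis} to conjugation by $\sigma$ and by $\tau$. Write $U=\Gal(L/K)$ and $K_{i,j}=\sigma^i\tau^jK$. By the Galois correspondence, $K_{i,0}\subseteq K_{0,0}K_{n,0}$ and $K_{0,j}\subseteq K_{0,0}K_{0,n}$ for $0\leq i,j\leq n$. Translating these inclusions, we get
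$$
K_{i,j}\subseteq K_{0,j}K_{n,j}\subseteq K_{0,0}K_{0,n}K_{n,0}K_{n,n}\,.
$$
Thus the compositum $E_n$ of the $K_{i,j}$ with $0\leq i,j\leq n$ is generated by the four corner fields.

Let $c$ be the largest of the four degrees $[KK_{\pm1,0}:K]$ and $[KK_{0,\pm1}:K]$, all of which are finite. Starting from $(n,n)$, we can visit the other corners in $3n$ unit steps. Adjoining the corresponding fields one at a time gives
\begin{equation}\label{eq: perimeter}
[E_n:K_{n,n}]\leq c^{3n}\,.
\end{equation}

Now adjoin the fields $K_{i,j}$ of the box in decreasing order of $k^i\ell^j$. These $(n+1)^2$ numbers are distinct. If the proposition failed for $K$ then, by translation, no $K_{i,j}$ would lie in the compositum of those that precede it. We would get $[E_n:K_{n,n}]\geq2^{(n+1)^2-1}$, which contradicts \eqref{eq: perimeter} for large $n$.
\end{proof}

\subsection{Analytic continuation}

\begin{proof}[Proof of Theorem \ref{thm: two}]
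The field of convergent Puiseux series is algebraically closed, and $\sigma_\lambda$ is an automorphism of it for every rational $\lambda>0$. Choose an integer $r\geq 1$ that satisfies the first assertion of Lemma \ref{lem: auto} for both bases. Let $L$ be the algebraic closure, in this field, of
$$
\C\big(x,\ f(x^{k^i\ell^j}) : 0\leq i,j<r\big)\,.
$$
The assertion for $k$, transported by $\sigma_\ell^j$, shows that $f(x^{k^i\ell^j})\in L$ for all $i\geq0$ and $0\le j<r$. The assertion for $\ell$, transported by $\sigma_k^i$, then gives the same for all $i,j\geq0$. So $\sigma_kL\subseteq L$ and $\sigma_\ell L\subseteq L$. These fields are algebraically closed and have the same finite transcendence degree, so the inclusions are equalities.

Let $K=\C(G_1,\ldots,G_n)$ be given by Proposition \ref{prop: half}, applied to $\sigma_k$ and $\sigma_\ell$. There are rational numbers $\lambda_1,\ldots,\lambda_t>1$ and a rational map $R$ such that the vector $G=(G_1,\ldots,G_n)$ satisfies
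\begin{equation}\label{eq: explicit}
G(x)=R\big(G(x^{\lambda_1}),\ldots,G(x^{\lambda_t})\big)\,,
\end{equation}
with denominators that are nonzero Puiseux series.

Choose $q\geq1$ such that the $G_i$ are Laurent series in $x^{1/q}$, and substitute $x^{1/q}=e^{-s/q}$. Then $G$ becomes a meromorphic function of $s$, of period $2\pi iq$, on a half-plane ${\rm Re}\,s>s_0$ with $s_0>0$. The map $\sigma_\lambda$ becomes $s\mapsto\lambda s$. By \eqref{eq: explicit}, $G$ extends meromorphically to ${\rm Re}\,s>s_0/\min_j\lambda_j$, and by iteration to ${\rm Re}\,s>0$. The period is preserved.

The $G_i$ are therefore meromorphic functions of $x^{1/q}$ on the unit disc. Such functions form an extension of $\M$ of degree $q$. Since $f$ is algebraic over $K$, it is algebraic over $\M$.
\end{proof}

\begin{lem}\label{lem: single}
Let $f$ be as in Corollary \ref{cor: two}. If $f$ is algebraic over $\M$, then $f\in\M$.
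\end{lem}

\begin{proof}
Write $\sigma=\sigma_k$. The field $\C(x,f,\sigma f,\sigma^2f,\ldots)$ is a subfield of $\C(x,F)$, so it is finitely generated. Since $\sigma\M\subseteq\M$, its elements are algebraic over $\M$. Its compositum $E\subseteq\C((x))$ with $\M$ is thus a finite extension of $\M$, and $\sigma E\subseteq E$.

We have $\M=\bigoplus_{0\le b<k}x^b\sigma\M$, and $1,x,\ldots,x^{k-1}$ are linearly independent over $\sigma E\subseteq\C((x^k))$. Hence
$$
[\M\cdot\sigma E:\M]=[\sigma E:\sigma\M]=[E:\M]\,.
$$
So $E=\M\cdot\sigma E$, and by induction $E=\M\cdot\sigma^nE$ for all $n$. The elements of a basis of $E$ over $\M$ are meromorphic on some disc $|x|<\rho<1$. It follows that every element of $E$ is meromorphic on $|x|<\rho^{1/k^n}$ for all $n$. Thus $E=\M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: two}]
The series $f$ is $k$-algebraic. If the series $f(x^{\ell^j})$ are algebraically dependent over $\C(x)$, it is also $\ell$-algebraic. Theorem \ref{thm: two} and Lemma \ref{lem: single} then give $f\in\M$.
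\end{proof}

\section{Differential equations modulo primes}\label{sec: modp}

We turn to Theorem \ref{thm: many}. The first lemma needs no information on the heights of the coefficients of the equation, nor on its reduction modulo $p$.

\begin{lem}\label{lem: ade}
Suppose that $f\in\Z[[x]]$ satisfies an equation in base $k$ of order at most $r$ and degree at most $\Delta$, and let $p$ be a prime dividing $k$. Put $\bar f=f\bmod p$. Then there is a nonzero $Q\in\F_p[x,Y_0,\ldots,Y_r]$, of degree at most $((r+2)\Delta^2)^{r+2}$, such that
$$
Q(x,\bar f,\vartheta\bar f,\ldots,\vartheta^r\bar f)=0\,.
$$
\end{lem}

\begin{proof}
We may assume that $\Delta$ is an integer and, after decreasing $r$, that the equation is as in Lemma \ref{lem: lead}. Let $A$ be the leading coefficient of $P$ with respect to $Y_0$, and keep the notation $y_j=f(x^{k^j})$. Let $\zeta$ be a primitive $p$-th root of unity and put $g_i=f(\zeta^ix)$ for $0\leq i\leq r$. The substitution $x\mapsto\zeta^ix$ fixes $y_1,\ldots,y_r$, so
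$$
P(\zeta^ix,g_i,y_1,\ldots,y_r)=0\,,\qquad A_i:=A(\zeta^ix,y_1,\ldots,y_r)\neq0\,.
$$

Let $B\geq1$ be an integer. For $0\leq b<B$, repeated use of this equation expresses $A_i^Bg_i^b$ as a linear combination of $1,g_i,\ldots,g_i^{\Delta-1}$, whose coefficients are polynomials in $x,y_1,\ldots,y_r$ of degree at most $B\Delta$. Consider the $B^{r+2}$ monomials $x^ag_0^{b_0}\cdots g_r^{b_r}$ with all exponents less than $B$. After multiplication by $(A_0\cdots A_r)^B$, they lie in a complex vector space of dimension at most
$$
\big((r+2)B\Delta\big)^{r+1}\Delta^{r+1}\,.
$$
They are therefore linearly dependent for $B=((r+2)\Delta^2)^{r+1}+1$. As their coefficients lie in $\Q(\zeta)$, we obtain a nonzero polynomial relation over $\Q(\zeta)$ between $x,g_0,\ldots,g_r$, of degree at most $(r+2)(B-1)\leq((r+2)\Delta^2)^{r+2}$.

Write $f=\sum a_nx^n$ and put
$$
h_i=\sum_{n\geq0}a_n\Big(\frac{\zeta^n-1}{\zeta-1}\Big)^ix^n\in\Z[\zeta][[x]]\qquad(0\leq i\leq r)\,.
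$$
The vector $(h_i)$ is obtained from $(g_i)$ by an invertible triangular matrix over $\Q(\zeta)$. So there is a nonzero relation of the same degree between $x,h_0,\ldots,h_r$. The localization of $\Z[\zeta]$ at $(1-\zeta)$ is a discrete valuation ring with residue field $\F_p$. Scale the relation so that its coefficients lie in this ring and one of them is a unit, and reduce it. Since $(\zeta^n-1)/(\zeta-1)$ reduces to $n$, the series $h_i$ reduces to $\vartheta^i\bar f$.
\end{proof}

For $I\subseteq\{0,\ldots,m\}$, we write $f_I=\prod_{a\in I}\vartheta^af$, and we use the same notation over $\F_p$.

\begin{lem}\label{lem: rank}
Suppose that $g\in\F_p[[x]]$ satisfies $Q(x,g,\vartheta g,\ldots,\vartheta^rg)=0$ for some nonzero polynomial $Q$ of degree at most $\delta$. Then the series $g_I$, for $I\subseteq\{0,\ldots,m\}$, span a space of dimension at most $(2(m+1)^2\delta)^{r+2}$ over $\F_p$.
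\end{lem}

\begin{proof}
For $U\in\F_p[x,Y_0,\ldots,Y_r]$, put $U^*=U(x,g,\ldots,\vartheta^rg)$, and write $\partial_a=\partial/\partial Y_a$. We may assume that $Q$ has minimal degree among the nonzero polynomials with $Q^*=0$.

Suppose that $\partial_aQ=0$ for all $a$. Applying $\vartheta$ to $Q^*=0$ gives $(\partial Q/\partial x)^*=0$, so $\partial Q/\partial x=0$ by minimality. Then $Q$ is a $p$-th power, which contradicts minimality. So there is a largest index $i$ with $S:=\partial_iQ\neq0$, and minimality gives $S^*\neq0$.

Both $Q$ and $S$ belong to the ring
$$
\mathcal A=\F_p[x,Y_0,\ldots,Y_i,Y_{i+1}^p,\ldots,Y_r^p]\,.
$$
Put $D_0=x\,\partial/\partial x+\sum_{a<i}Y_{a+1}\partial_a$. For $U\in\mathcal A$, we have
$$
\vartheta(U^*)=(D_0U)^*+(\partial_iU)^*\,\vartheta^{i+1}g\,.
$$
Taking $U=Q$ gives $S^*\vartheta^{i+1}g=-(D_0Q)^*$. Hence the derivation $D_1=SD_0-(D_0Q)\partial_i$ satisfies $(D_1U)^*=S^*\vartheta(U^*)$ for $U\in\mathcal A$. It maps $\mathcal A$ to itself and raises degrees by at most $\delta$.

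Define $U_0=Y_0$ and $U_{a+1}=S\,D_1U_a-2a\,U_a\,D_1S$. By induction, $\vartheta^ag=U_a^*/(S^*)^{2a}$ and $\deg U_a\leq1+2a\delta$. So each series $(S^*)^{m(m+1)}g_I$ equals $U^*$ for some polynomial $U$ of degree at most $(m+1)^2\delta$ in $r+2$ variables. The bound follows.
\end{proof}

\section{Separation of algebraic varieties}\label{sec: sep}

Varieties are reduced closed subvarieties of $\C^N$, and their degrees are those of their projective closures. We use B\'ezout's inequality in the following form: the degrees of the irreducible components of an intersection of equidimensional varieties add up to at most the product of the degrees \cite[Example 12.3.1]{Fu}.

For a variety $V$, let $h_V(\nu)$ be the dimension of the space of restrictions to $V$ of the polynomials of degree at most $\nu$. We need two bounds, due to Chardin \cite{Ch} and to Chardin and Philippon \cite[Corollaire 3]{CP}. The second is stated in a slightly weakened form.

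\begin{thm}[Chardin, Chardin--Philippon]\label{thm: hilbert}
Let $V\subseteq\C^N$ be equidimensional of dimension $e$.
\begin{enumerate}
\item[{\rm (i)}] For $\nu\geq1$, one has $h_V(\nu)\leq\deg V\binom{\nu+e}{e}$.
\item[{\rm (ii)}] Suppose that $V$ is a union of irreducible components of the zero set of a family of polynomials of degree at most $\delta$, where $\delta\geq1$. Then, for $\nu\geq N\delta$, one has $h_V(\nu)\geq\deg V\binom{\nu-N\delta+e}{e}$.
\end{enumerate}
\end{thm}

Comparing these two bounds in order to construct hypersurfaces is a technique from \cite{CP} and from the work of Amoroso and Viada \cite{AV}.

\begin{lem}\label{lem: sep}
Let $Z\neq Z'$ be irreducible subvarieties of $\C^N$ of the same dimension $e\geq1$. Let $\Lambda$ and $t$ be positive integers with $\deg Z'\leq\Lambda\deg Z$. Suppose that
$$
t^{\dim W-e}\deg W\geq\deg Z
$$
for every irreducible variety $W$ of dimension greater than $e$ that contains $Z$ or $Z'$. Then some polynomial of degree at most $(8N^2)^N\Lambda t$ vanishes identically on exactly one of $Z$ and $Z'$.
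\end{lem}

\begin{proof}
Let $\nu=8N^2\delta$ and $e\leq w\leq N$. We have $(1-N\delta/\nu)^e\geq7/8$ and $(\nu-N\delta)/N\geq7\delta$, so that
\begin{equation}\label{eq: binom}
\binom{\nu-N\delta+w}{w}=\prod_{i=1}^w\frac{\nu-N\delta+i}{i}\geq\frac78\,(7\delta)^{w-e}\binom{\nu+e}{e}\,.
\end{equation}

Put $Y=Z\cup Z'$ and $\delta_j=(8N^2)^j\Lambda t$. Let $X_j$ be the zero set of all polynomials of degree at most $\delta_j$ that vanish on $Y$, so that $Y\subseteq X_{j+1}\subseteq X_j$. Let $W$ be a component of $X_j$ of dimension $w>e$ that contains $Z$ or $Z'$. With $\nu=\delta_{j+1}$, Theorem \ref{thm: hilbert} and \eqref{eq: binom} give
$$
h_W(\nu)\geq\frac{49}{8}\,\Lambda\deg Z\binom{\nu+e}{e}>\deg Y\binom{\nu+e}{e}\geq h_Y(\nu)\,.
$$
So some polynomial of degree at most $\nu$ vanishes on $Y$ and not on $W$, that is, $W\not\subseteq X_{j+1}$.

By induction, the components of $X_j$ that contain $Z$ or $Z'$ have dimension at most $\max(e,N-j)$. In particular, $Z$ and $Z'$ are components of $X_{N-e}$. Let $\nu=\delta_{N-e+1}\leq(8N^2)^N\Lambda t$, and let $V$ be one of $Z,Z'$ of least degree. Then
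$$
h_Y(\nu)\geq\frac78\cdot2\deg V\binom{\nu+e}{e}>h_V(\nu)\,.
$$
So some polynomial of degree at most $\nu$ vanishes on $V$ and not on $Y$.
\end{proof}

We also need an effective \L ojasiewicz inequality \cite{Cy,CKT}; see also \cite{Ko}.

\begin{thm}[Cygan, Krasi\'nski, Tworzewski]\label{thm: loj}
Let $X,Y\subseteq\C^n$ be irreducible varieties and let $z_0\in X\cap Y$. There is a constant $c>0$ such that, for all $z$ near $z_0$,
$$
\dist(z,X)+\dist(z,Y)\geq c\,\dist(z,X\cap Y)^{\deg X\deg Y}\,.
$$
\end{thm}

\section{A multiplicity estimate uniform in the number of derivatives}\label{sec: mult}

The goal of this section is the following estimate, in which $\ord$ denotes the order of vanishing at $0$.

\begin{thm}\label{thm: mult}
Let $f\in\C[[x]]$ be nonconstant, convergent and $k$-algebraic. There is a constant $C$, depending only on $f$ and $k$, with the following property. If $m,D\geq2$ and $Q\in\C[Y_0,\ldots,Y_m]$ has degree at most $D$, then the series $Q(f,\vartheta f,\ldots,\vartheta^mf)$ is either zero or satisfies
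$$
\ord Q(f,\vartheta f,\ldots,\vartheta^mf)\leq\exp\big(C(m^3\log m+m\log D)^2\big)\,.
$$
\end{thm}

Fix $d$ and $P$ as in Lemma \ref{lem: auto}, and write $\partial_iP=\partial P/\partial Y_i$. Let $\nu$ be the larger of the orders of the two series obtained by evaluating $\partial_0P$ and $\partial_dP$ at $(f(x),\ldots,f(x^{k^d}))$. Put
$$
N=d(m+1)\,,\qquad\Lambda=(\deg P)^{m+1}\,,\qquad\lambda=(m+2)\nu+1\,.
$$
Set $y_{i,a}(x)=(\vartheta^af)(x^{k^i})$, and consider the analytic arc
$$
\gamma(x)=\big(y_{i,a}(x)\big)_{0\leq i<d,\ 0\leq a\leq m}\in\C^N\,.
$$
In Subsections \ref{ss: contact} and \ref{ss: transport}, $x$ is real and tends to $0^+$. The implied constants may depend on everything except $x$, since only the exponents matter.

\subsection{Order of contact}\label{ss: contact}

For a nonempty variety $Z\subseteq\C^N$, the function $x\mapsto\dist(\gamma(x),Z)$ is subanalytic on some interval $[0,\varepsilon]$. So either it vanishes near $0$, or it is equivalent to $cx^\rho$ for some $c>0$ and $\rho\geq0$ \cite{BM}. We put $\rho(Z)=\infty$ in the first case and $\rho(Z)=\rho$ in the second. The following properties are immediate.
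\begin{itemize}
\item[$\bullet$] The number $\rho(Z)$ increases with $Z$, and it is the maximum of $\rho$ over the components of $Z$.
\item[$\bullet$] If $\rho(Z)>0$, then $\gamma(0)\in Z$.
\item[$\bullet$] If a polynomial $G$ vanishes on $Z$, then $\ord G(\gamma)\geq\rho(Z)$.
\end{itemize}

\begin{lem}\label{lem: cut}
Let $V$ be an irreducible variety and let $G$ be a polynomial that does not vanish identically on $V$. Suppose that $\rho(V)\geq\tau$ and $\ord G(\gamma)\geq\tau$ for some real $\tau>0$. Then $V\cap\{G=0\}$ has a component $V_1$ with
$$
\dim V_1=\dim V-1\,,\quad\deg V_1\leq\deg V\deg G\,,\quad\rho(V_1)\geq\frac{\tau}{\deg V\deg G}\,.
$$
\end{lem}

\begin{proof}
The intersection contains $\gamma(0)$, and all its components satisfy the first two conditions. Apply Theorem \ref{thm: loj} in $\C^{N+1}$ to $V\times\{0\}$ and the graph of $G$. The point $(\gamma(x),0)$ is within $O(x^\tau)$ of both, so $\rho(V\cap\{G=0\})\geq\tau/(\deg V\deg G)$.
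\end{proof}

\subsection{Transport by the Mahler equation}\label{ss: transport}

\begin{lem}\label{lem: transport}
Let $Z\subseteq\C^N$ be irreducible with $\lambda\leq\rho(Z)<\infty$. Then there is an irreducible variety $Z'\subseteq\C^N$ with
$$
\dim Z'=\dim Z\,,\qquad\deg Z'\leq\Lambda\deg Z\,,\qquad\rho(Z')>\rho(Z)\,.
$$
\end{lem}

\begin{proof}
Use coordinates $Y_{i,a}$, with $0\leq i\leq d$ and $0\leq a\leq m$, on $\C^{N+m+1}$. Let $\pi_0$ be the projection to $\C^N$ that keeps the coordinates with $i<d$, and $\pi_1$ the one that keeps those with $i>0$. The arc $y(x)=(y_{i,a}(x))$ in $\C^{N+m+1}$ satisfies
$$
\pi_0y(x)=\gamma(x)\,,\qquad\pi_1y(x)=\gamma(x^k)\,.
$$

We have $\vartheta y_{i,a}=k^iy_{i,a+1}$. Applying $\vartheta^a$ to the equation therefore gives polynomials $P_0,\ldots,P_m$, of degree at most $\deg P$, that vanish on $y(x)$. Here $P_0=P(Y_{0,0},\ldots,Y_{d,0})$ and, for $a\geq1$,
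\begin{equation}\label{eq: Pa}
P_a=\sum_{i=0}^dk^{ia}\,\partial_iP(Y_{0,0},\ldots,Y_{d,0})\,Y_{i,a}+T_a\,,
\end{equation}
where $T_a$ involves only the $Y_{i,b}$ with $b<a$. Let $E$ be their common zero set, and let $E^\circ$ be the open subset of $E$ where $\partial_0P$ and $\partial_dP$ do not vanish. By \eqref{eq: Pa}, both $\pi_0$ and $\pi_1$ have finite fibres on $E^\circ$.

The set $\pi_1^{-1}(Z)\cap E$ is cut out in $\C^{m+1}\times Z$ by $m+1$ equations. Its components thus have dimension at least $\dim Z$ and degree at most $\Lambda\deg Z$. Those that meet $E^\circ$ have dimension exactly $\dim Z$. The closures of their images under $\pi_0$ are irreducible varieties of dimension $\dim Z$ and degree at most $\Lambda\deg Z$. Let $X$ be the union of these varieties. It suffices to show that $X$ is nonempty and that $\rho(X)>\rho:=\rho(Z)$.

For small $x$, choose $z\in Z$ with $|z-\gamma(x^k)|\ll x^{k\rho}$, and index its coordinates as $z_{i,a}$ with $1\leq i\leq d$. The polynomial $g(Y)=P(Y,z_{1,0},\ldots,z_{d,0})$ satisfies
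$$
|g(y_{0,0}(x))|\ll x^{k\rho}\,,\qquad|g'(y_{0,0}(x))|\gg x^{\nu}\,.
$$
A polynomial $g$ of degree $n$ has a root within $n|g(u)/g'(u)|$ of any point $u$ with $g'(u)\neq0$. So $g$ has a root $z_{0,0}$ with $|z_{0,0}-y_{0,0}(x)|\ll x^{k\rho-\nu}$. Since $k\rho-\nu>\nu$, both $\partial_0P$ and $\partial_dP$ have absolute value $\gg x^\nu$ at $(z_{0,0},\ldots,z_{d,0})$.

We now define $z_{0,1},\ldots,z_{0,m}$ successively by the equations $P_1=0,\ldots,P_m=0$. By \eqref{eq: Pa}, each step multiplies the error by at most $O(x^{-\nu})$, so
$$
|z_{0,a}-y_{0,a}(x)|\ll x^{k\rho-(a+1)\nu}\qquad(0\leq a\leq m)\,.
$$
All these exponents are positive. We have constructed a point of $\pi_1^{-1}(Z)\cap E^\circ$ within $O(x^{k\rho-(m+1)\nu})$ of $y(x)$. Projecting it by $\pi_0$ gives $\rho(X)\geq k\rho-(m+1)\nu>\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: mult}}

Regard $Q$ as a polynomial on $\C^N$ in the coordinates with $i=0$, and suppose that $M=\ord Q(\gamma)$ is finite and positive. Put
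$$
\Omega=2\Lambda^2(8N^2)^N\,,\qquad t_j=\Omega^{N-j}D\quad(1\leq j\leq N)\,,\qquad B=t_1t_2\cdots t_N\,.
$$
To an irreducible variety $Z$ of dimension $e$ we attach the positive integer
$$
\psi(Z)=t_1\cdots t_e\deg Z\,.
$$
For $\tau>0$, let $\mathcal Z(\tau)$ be the set of irreducible varieties $Z\subseteq\{Q=0\}$ with $\rho(Z)\geq\tau$. Each of them has $\rho(Z)\leq M<\infty$. Let $\mu(\tau)$ be the minimum of $\psi$ on $\mathcal Z(\tau)$, with $\mu(\tau)=\infty$ if this set is empty. Lemma \ref{lem: cut}, applied to $V=\C^N$ and $G=Q$, gives
\begin{equation}\label{eq: start}
\mu(M/D)\leq B\,.
\end{equation}

\medskip

\noindent{\it Claim.} If $\tau\geq\lambda$ and $\mu(\tau)\leq B$, then $\mu(\tau/B)\leq\mu(\tau)/2$.

\medskip

\noindent{\it Proof of the claim.} Let $Z\in\mathcal Z(\tau)$ minimize $\psi$, let $e=\dim Z\leq N-1$, and let $Z'$ be given by Lemma \ref{lem: transport}. The varieties $Z$ and $Z'$ are distinct and both contain $\gamma(0)$, so $e\geq1$.

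We look for $V\in\{Z,Z'\}$ and a polynomial $G$, of degree at most $(8N^2)^N\Lambda t_{e+1}$, such that $G$ does not vanish identically on $V$, $G$ vanishes on the other variety, and $V\cap\{G=0\}\subseteq\{Q=0\}$. If $Z'\not\subseteq\{Q=0\}$, we take $V=Z'$ and $G=Q$.

Suppose now that $Z'\subseteq\{Q=0\}$. It is then enough to check the hypothesis of Lemma \ref{lem: sep} with $t=t_{e+1}$. Let $W$ be an irreducible variety of dimension $w>e$ that contains $Z$ or $Z'$. If $W\subseteq\{Q=0\}$, then $W\in\mathcal Z(\tau)$, and minimality gives
$$
t_{e+1}\cdots t_w\deg W\geq\deg Z\,.
$$
Otherwise, some component of $W\cap\{Q=0\}$ contains $Z$ or $Z'$. It belongs to $\mathcal Z(\tau)$, has dimension $w-1$ and has degree at most $D\deg W$. Minimality now gives
$$
t_{e+1}\cdots t_{w-1}\,D\deg W\geq\deg Z\,.
$$
Since $t_{e+1}\geq\cdots\geq t_N=D$, in both cases $t_{e+1}^{w-e}\deg W\geq\deg Z$, as required.

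For these $V$ and $G$, we have $\rho(V)\geq\tau$, $\ord G(\gamma)\geq\tau$ and
$$
\deg V\deg G\leq\Lambda^2(8N^2)^Nt_{e+1}\deg Z=\tfrac12\,t_e\deg Z\leq B\,.
$$
The variety $V_1$ of Lemma \ref{lem: cut} thus lies in $\mathcal Z(\tau/B)$ and satisfies $\psi(V_1)\leq\psi(Z)/2$. This proves the claim.

\medskip

Let $J=\lfloor\log_2B\rfloor$. If $M/(DB^J)\geq\lambda$, then \eqref{eq: start} and $J+1$ applications of the claim give a value of $\mu$ that is at most $B/2^{J+1}<1$, which is impossible. Therefore
$$
M<\lambda DB^{\log_2B}\,.
$$
Finally $N=O(m)$, $\lambda=O(m)$ and $\log\Omega=O(m\log m)$, with constants depending only on $f$ and $k$. Hence
$$
\log B\leq N^2\log\Omega+N\log D=O(m^3\log m+m\log D)\,,
$$
and the theorem follows. \qed

\section{Proof of Theorem \ref{thm: many}}\label{sec: many}

\begin{proof}[Proof of Theorem \ref{thm: many}]
If $f$ is not $k$-algebraic for any $k$, the sets $\mathcal P_f(H)$ are empty. Otherwise we fix one such $k$, and Theorem \ref{thm: mult} applies to $f$. Since $\mathcal P_f(H)$ increases with $H$, we may assume that $H$ is a large integer. Implied constants now depend only on $f$ and $k$.

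Put $m=20H^3$ and $R=2^{m+1}$, and consider the $R$ series $f_I\in\Z[[x]]$ with $I\subseteq\{0,\ldots,m\}$. They are linearly independent over $\C$, because $f$ is not differentially algebraic. By Theorem \ref{thm: mult} with $D=m+1$, there is an integer $M\geq2$ with
$$
\log M\ll m^6(\log m)^2
$$
such that every nontrivial linear combination of the $f_I$ has order less than $M$. The $R\times M$ matrix of their first $M$ coefficients thus has rank $R$. Let $\mathcal D$ be a nonzero $R\times R$ minor of this matrix. It is an integer.

\medskip

\noindent{\it Upper bound.} Write $f=\sum a_nx^n$, with $|a_n|\leq c(n+1)^\kappa$ for some $c\geq1$ and $\kappa\geq0$. For $a\leq m$, the absolute values of the first $M$ coefficients of $\vartheta^af$ add up to at most $cM^{\kappa+m+1}$. Each entry of the matrix is therefore at most $(cM^{\kappa+m+1})^{m+1}$ in absolute value. Expanding the determinant, we obtain
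\begin{equation}\label{eq: upper}
\frac1R\log|\mathcal D|\leq\log R+(m+1)\log\big(cM^{\kappa+m+1}\big)\ll m^8(\log m)^2\,.
\end{equation}

\medskip

\noindent{\it Divisibility.} Let $p\in\mathcal P_f(H)$. By Lemma \ref{lem: ade}, $f\bmod p$ satisfies a differential equation of order at most $H$ and degree at most
$$
\big((H+2)e^{2H}\big)^{H+2}\leq e^{6H^2}\,.
$$
By Lemma \ref{lem: rank}, the rank of our matrix modulo $p$ is at most
$$
\big(2(m+1)^2e^{6H^2}\big)^{2H}=\exp\big(12H^3+O(H\log H)\big)\,.
$$
As $20\log2>12$, this is at most $2^m=R/2$ for large $H$, independently of $p$. By the theory of elementary divisors, $p^{R/2}$ divides $\mathcal D$.

\medskip

\noindent{\it Conclusion.} Since $\mathcal D\neq0$, we deduce from \eqref{eq: upper} that
$$
\sum_{p\in\mathcal P_f(H)}\log p\leq\frac2R\log|\mathcal D|\ll H^{24}(\log H)^2\ll H^{25}\,.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: many}]
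By hypothesis, there are $c>0$ and arbitrarily large $X$ such that $\mathcal P_f(X^{1/26})$ contains at least $cX/\log X$ primes. If $f$ were not differentially algebraic, Theorem \ref{thm: many} would bound the number of these primes by $O(X^{25/26})$, a contradiction.
\end{proof}

\end{document}
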